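\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cyc}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The rectangle bound for spanning trees in grid graphs]
{The rectangle bound for\\ spanning trees in grid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

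\begin{document}
\begin{abstract}
We prove the conjecture of Procaccia and Tucker-Foltz that the $n\times n$
square has more spanning trees than any other subgraph of~$\ZZ^2$ with $n^2$
vertices. More generally, we show for every~$N$ that an $N$-vertex subgraph
of~$\ZZ^2$ with the most spanning trees also has the most edges.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{grid graph} is a finite connected subgraph~$G$ of the square
lattice~$\ZZ^2$, not necessarily induced. We write $\tau(G)$ for its number of
spanning trees, and $R_{a,b}$ for the grid graph induced on
$[1,a]\times[1,b]$. The \emph{bounding rectangle} of~$G$ is the smallest
translate of a graph~$R_{a,b}$ that contains~$G$. If $G$ has $N$ vertices, its
\emph{semiperimeter} is
\begin{equation}\label{eq:p}
p(G)=2N-|E(G)|.
\end{equation}
For an induced subgraph, this is half the perimeter of the union of the unit
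squares centered at the vertices. In general, $p(G)$ is the number of maximal
horizontal paths of~$G$ plus the number of maximal vertical paths, where a
path may be a single vertex. Since $G$ meets every row and column of its
bounding rectangle~$R_{a,b}$, and since $ab\ge N$, we have
\begin{equation}\label{eq:iso}
p(G)\ge a+b\ge\bigl\lceil 2\sqrt N\,\bigr\rceil.
\end{equation}
Harary and Harborth showed that the value $p(G)=\lceil2\sqrt N\,\rceil$ occurs
for every~$N$~\cite{HH}.

The number $\tau(G)$ is used as a measure of the compactness of a district in
the study of random redistricting plans. In this setting, Procaccia and
Tucker-Foltz conjectured that $R_{n,n}$ maximizes~$\tau$ among all grid graphs
with $n^2$ vertices (\cite{PTF}; see also~\cite{Tapp}). We prove the
conjecture as a special case of a theorem that holds for any number of
vertices. Let $\mathsf C$ be Catalan's constant, and let
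\[
\gamma=e^{4\mathsf C/\pi}=3.2099\ldots
\]
be the growth rate per vertex of the number of spanning trees of a large
square.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $s=\lceil2\sqrt N\,\rceil$, and let~$G$ have the largest
number of spanning trees among all grid graphs with $N$ vertices. Then
$p(G)=s$, and
\begin{equation}\label{eq:two-sided}
\frac43\cdot\frac{\gamma^N}{(1+\sqrt2)^s\sqrt s}<\tau(G)
<3\cdot\frac{\gamma^N}{(1+\sqrt2)^s\sqrt s}.
\end{equation}
In particular, up to the symmetries of the lattice, $G=R_{n,n}$ if $N=n^2$,
and $G=R_{n,n+1}$ if $N=n(n+1)$.
\end{theorem}

The main step is the following \emph{rectangle bound}, which applies to graphs
of arbitrary shape, with or without holes.

\begin{theorem}\label{thm:rectangle}
Let~$G$ be a grid graph with $N$ vertices and bounding rectangle~$R_{a,b}$.
Then
\begin{equation}\label{eq:rectangle}
\tau(G)\le \gamma^{-(ab-N)}\,2^{-(p(G)-a-b)/2}\,\tau(R_{a,b}).
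\end{equation}
\end{theorem}

Thus every missing vertex costs a factor~$\gamma$, and every unit of excess
semiperimeter costs a further factor~$\sqrt2$. The constant~$\gamma$ cannot be
increased; see Remark~\ref{rem:sharp}.

\subsection*{Earlier work}
The spanning trees of a rectangle are counted by a classical product formula;
see Kreweras~\cite{Kreweras}. The constant~$\gamma$ appears in the work of
Temperley~\cite{Temperley}, and Duplantier and David~\cite{DD} found the
boundary and corner terms in the asymptotic expansion of $\log\tau(R_{a,b})$.
Kenyon~\cite{Kenyon} extended this expansion to finer and finer
discretizations of a fixed rectilinear polygon. Such expansions are not
uniform in the shape, so they do not decide the conjecture.

Procaccia and Tucker-Foltz~\cite{PTF} proved that, in planar graphs with
bounded vertex and face degrees, a partition with a much longer boundary than
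another has a much smaller product of spanning tree counts. The work closest
to ours is that of Tapp~\cite{Tapp}, who built a grid graph one vertex at a
time and estimated the factor by which $\tau$ grows at each step. Among other
estimates, he obtained $\gamma^m\le\tau(G)\le4^m$ when $G$ fills a simple
closed curve and has $m$ bounded faces. The case $m=1$ of our
Lemma~\ref{lem:corner} is essentially the step behind his lower bound.
Zhang~\cite{Zhang} showed that the square is the best \emph{rectangle} with
$n^2$ vertices. To our knowledge, the conjecture was open for general shapes.

The relation between having the most edges and having the most spanning trees
has also been studied for graphs with a forbidden subgraph; see
London~\cite{London}. In another direction, Ho~\cite{Ho} recently proved
Ehrenborg's bound for the spanning trees of a bipartite graph.

\subsection*{Outline of the proof}
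Ho uses a Schur complement to write a spanning tree count as the determinant
of a matrix built from orthogonal projections, in such a way that nested sets
correspond to nested subspaces. He then estimates this determinant along the
flag of subspaces that belongs to a Ferrers diagram. Our argument resembles his,
with different projections and a different flag. Where Ho uses a trace identity and
Hadamard's inequality, we use an inequality of Hadamard--Fischer type.

In Section~\ref{sec:reduction} we attach to a graph~$G$ the orthogonal
projection~$Q_G$ whose kernel is its cycle space. If new vertices and edges
are added to~$G$, then $\tau$ is multiplied by
\[
\det\bigl(Z^\top Q_GZ\bigr),
\]
where the columns of~$Z$ are the new cycles. This factor can only decrease
when $G$ is enlarged or some of its vertices are identified.
Section~\ref{sec:rectangles} collects the estimates for rectangles that we
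need.

The key step is in Section~\ref{sec:patches}. We show that adding a row of $m$
vertices in a corner notch of~$G$ multiplies $\tau$ by at least~$\gamma^m$.
For this purpose we slide~$G$ along a chain $H_0\subset\dots\subset H_K$ of
Ferrers diagrams. The factor for~$G$ is at least each of the ratios
$\tau(H_{k+1})/\tau(H_k)$. We do not compute these ratios individually; their
product telescopes, and its growth rate is read off from two rectangles. A
second estimate handles rows that are enclosed on three sides. In
Section~\ref{sec:proof} we use these operations to fill in the bounding
rectangle, which proves Theorem~\ref{thm:rectangle}, and we deduce
Theorem~\ref{thm:main}. Section~\ref{sec:further} treats further values of~$N$
and gives an application to partitions.

\section{Reduction to an inequality between projections}\label{sec:reduction}

In this section, graphs are finite and may have loops and parallel edges.
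Every edge carries a fixed orientation. A \emph{circulation} on~$G$ is a
vector in~$\RR^{E(G)}$ whose net flow at each vertex is zero. The circulations
form the \emph{cycle space}~$\cyc(G)$, and those with integer entries form the
\emph{cycle lattice}. We use the following standard form of the matrix-tree
theorem.

\begin{theorem}[see~\cite{BHN} and {\cite[Chapter~14]{GR}}]\label{thm:gram}
If $G$ is connected, then the Gram determinant of any basis of its cycle
lattice is equal to~$\tau(G)$.
\end{theorem}

\begin{definition}\label{def:patch}
A \emph{patch} on a connected graph~$G$ consists of a set~$X$ of new vertices,
possibly empty, and a set~$F$ of new edges with ends in $V(G)\cup X$, such that
the resulting graph $G+F$ is connected. The \emph{gain} of the patch is
\[
\rho(G,F)=\frac{\tau(G+F)}{\tau(G)}.
\]
\end{definition}

Let $\Gamma$ be the graph with edge set~$F$ that results from $G+F$ when $G$ is
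shrunk to one vertex. Choose a spanning tree $F_0$ of~$\Gamma$, and let
$f_1,\dots,f_r$ be the remaining edges of~$F$. Adding $F_0$ to a spanning tree
of~$G$ gives a spanning tree of $G+F$. In particular, $\rho(G,F)\ge1$.

By taking fundamental cycles, we can find integer circulations $z_1,\dots,z_r$
on $G+F$ such that
\begin{equation}\label{eq:dual}
z_i(f_j)=\begin{cases}1&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
\end{equation}
Fix a finite set $E\supseteq E(G)\cup F$, and extend all vectors by zero
to~$E$. Let $Q_G$ be the orthogonal projection of~$\RR^E$
onto~$\cyc(G)^\perp$.

\begin{proposition}\label{prop:schur}
Let $z_1,\dots,z_r$ be any integer circulations on $G+F$ that satisfy
condition~\eqref{eq:dual}, and let~$Z$ be the matrix with these columns. Then
\begin{equation}\label{eq:schur}
\rho(G,F)=\det\bigl(Z^\top Q_GZ\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let the columns of~$B$ be a basis of the cycle lattice of~$G$. If $z$ is an
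integer circulation on $G+F$, then $z-\sum_iz(f_i)z_i$ is an integer
circulation on $G+F_0$. The edges of~$F_0$ are bridges of that graph, so this
circulation is supported on~$E(G)$. Hence the columns of~$B$ and~$Z$ together
form a basis of the cycle lattice of $G+F$. Theorem~\ref{thm:gram} and the
determinant formula for the Schur complement give
\begin{align*}
\tau(G+F)
&=\det\begin{pmatrix}B^\top B&B^\top Z\\Z^\top B&Z^\top Z\end{pmatrix}\\
&=\det(B^\top B)\,
\det\Bigl(Z^\top\bigl(\mathrm{Id}-B(B^\top B)^{-1}B^\top\bigr)Z\Bigr).
\end{align*}
Here $\det(B^\top B)=\tau(G)$ and
$\mathrm{Id}-B(B^\top B)^{-1}B^\top=Q_G$.
\end{proof}

\begin{definition}\label{def:host}
A \emph{host} of~$G$ is a connected graph~$H$ with $E(G)\subseteq E(H)$,
together with a map $\phi\colon V(G)\to V(H)$, such that an edge running
from~$x$ to~$y$ in~$G$ runs from~$\phi(x)$ to~$\phi(y)$ in~$H$.
\end{definition}

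The map~$\phi$ need not be injective. A patch on~$G$ defines a patch on~$H$:
we add new copies of the same vertices and edges, and attach at~$\phi(x)$ each
edge that was attached at $x\in V(G)$.

\begin{lemma}\label{lem:host}
If $H$ is a host of~$G$, then $\rho(G,F)\ge\rho(H,F)$ for every patch on~$G$.
\end{lemma}

\begin{proof}
Take $E=E(H)\cup F$. A circulation on~$G$ or on $G+F$ is also a circulation
on~$H$ or on $H+F$, respectively, because its net flow at a vertex of~$H$ is
the sum of its net flows at the preimages of that vertex. Therefore
$\cyc(G)\subseteq\cyc(H)$, and $Q_G-Q_H$ is positive semidefinite.

Shrinking $H$ in $H+F$ produces the same graph~$\Gamma$ as before, so
Proposition~\ref{prop:schur} applies to~$G$ and to~$H$ with the same
matrix~$Z$. The determinant is monotone on positive semidefinite matrices, and
hence $\det(Z^\top Q_GZ)\ge\det(Z^\top Q_HZ)$.
\end{proof}

Lemma~\ref{lem:host} is a version of the Hadamard--Fischer
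inequality~\cite[Section~7.8]{HJ}. For a patch consisting of one edge, it is
Rayleigh's monotonicity principle~\cite[Chapter~2]{LP}.

\begin{example}\label{ex:running}
Let $G_0$ be the graph $R_{3,3}$ with its upper left vertex removed, and
let~$F$ be the patch that restores this vertex. The three unit squares
of~$G_0$, oriented counterclockwise, have Gram matrix
\[
B^\top B=\begin{pmatrix}4&-1&0\\-1&4&-1\\0&-1&4\end{pmatrix},
\qquad\text{so that}\qquad\tau(G_0)=56.
\]
The fourth square~$z$ satisfies $B^\top z=(-1,0,-1)^\top$, and therefore
$\rho(G_0,F)=z^\top Q_{G_0}z=4-\frac47=\frac{24}7$. This recovers the value
$\tau(R_{3,3})=192$. On the two-edge path that $G_0$ shares with the fourth
square, the same patch has the larger gain~$4$, as Lemma~\ref{lem:host}
requires.
\end{example}

\section{Spanning trees of rectangles}\label{sec:rectangles}

From now on we use the constants
\[
\alpha=\log\gamma=1.16624\ldots
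\qquad\text{and}\qquad
\beta=\log(1+\sqrt2)=0.88137\ldots,
\]
which satisfy $0.2848<\alpha-\beta<0.2849$. For a grid graph~$G$ we put
\begin{equation}\label{eq:Phi}
\Phi(G)=\log\tau(G)-\alpha\,|V(G)|.
\end{equation}
For $0\le\theta\le\pi$, define
\[
\omega(\theta)=2\arsinh\bigl(\sin(\theta/2)\bigr),
\qquad\text{so that}\qquad\cosh\omega(\theta)=2-\cos\theta.
\]
We have $\omega(0)=0$ and $\omega(\pi)=2\beta$. The classical integral
$\int_0^{\pi/2}\arsinh(\sin x)\,dx=\mathsf C$ shows that the mean value
of~$\omega$ is~$\alpha$. For $a\ge1$, define $W_a$ and~$\eps_a$ by
\begin{equation}\label{eq:W}
W_a=\sum_{j=1}^{a-1}\omega(\pi j/a)=\alpha a-\beta-\eps_a.
\end{equation}

\begin{lemma}\label{lem:eps}
For every $a\ge1$ we have
$\dfrac{\pi}{12\sqrt2\,a}\le\eps_a\le\dfrac{\pi}{8a}$. Moreover,
$a\eps_a\to\pi/12$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Put $h=\pi/a$. For a smooth function~$u$ on $[0,\pi]$, the error of the
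trapezoidal rule is
\[
T(u)=\frac1h\int_0^\pi u-\frac{u(0)+u(\pi)}2-\sum_{j=1}^{a-1}u(jh)
=-\frac1h\int_0^\pi\kappa\,u'',
\]
where $\kappa(\theta)=\frac12(\theta-jh)((j+1)h-\theta)$ for
$jh\le\theta\le(j+1)h$. By equation~\eqref{eq:W}, we have $\eps_a=T(\omega)$.
Differentiation gives
\[
-\omega''(\theta)=\frac{\sin(\theta/2)}{(1+\sin^2(\theta/2))^{3/2}}\ge0,
\qquad
-\int_0^\pi\omega''=\omega'(0)-\omega'(\pi)=1.
\]
The upper bound follows from $0\le\kappa\le h^2/8$. The limit follows because
$\omega''$ is continuous and $\kappa$ has mean $h^2/12$ on each subinterval.

The formula for $\omega''$ also shows that
$\omega(\theta)-\sqrt2\sin(\theta/2)$ is concave. Using
$\cot x\le1/x-x/3$, we obtain
\[
\eps_a\ge\sqrt2\;T\bigl(\sin(\theta/2)\bigr)
=\sqrt2\Bigl(\frac{2a}\pi-\frac12\cot\frac{\pi}{4a}\Bigr)
\ge\frac{\pi}{12\sqrt2\,a}.\qedhere
\]
\end{proof}

The Laplacian eigenvalues of~$R_{a,b}$ are the numbers
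$4-2\cos(\pi j/a)-2\cos(\pi k/b)$ with $0\le j<a$ and $0\le k<b$. We combine
the matrix-tree theorem with the Chebyshev identity
\begin{equation}\label{eq:cheb}
\prod_{k=1}^{b-1}\bigl(2\cosh x-2\cos(\pi k/b)\bigr)=\frac{\sinh bx}{\sinh x},
\end{equation}
whose right-hand side is read as~$b$ when $x=0$. The result is the product
formula
\begin{equation}\label{eq:product}
\tau(R_{a,b})=\prod_{j=1}^{a-1}\frac{\sinh b\omega_j}{\sinh\omega_j},
\qquad\text{where }\omega_j=\omega(\pi j/a).
\end{equation}
In particular, for fixed~$a$ we have
\begin{equation}\label{eq:rate}
\lim_{b\to\infty}\frac1b\log\tau(R_{a,b})=W_a.
\end{equation}

Since $4\sinh^2\omega(\theta)=(2-2\cos\theta)(6-2\cos\theta)$ and
$\cosh2\beta=3$, two more applications of identity~\eqref{eq:cheb} give
\[
\prod_{j=1}^{a-1}4\sinh^2\omega_j=a\,\frac{\sinh2a\beta}{\sinh2\beta}
=\frac{a\,e^{2a\beta}(1-e^{-4a\beta})}{4\sqrt2}.
\]
We introduce the abbreviations
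\[
f(s)=-\beta s-\tfrac12\log s
\qquad\text{and}\qquad
\eta(a,b)=-\sum_{j=1}^{a-1}\log\bigl(1-e^{-2b\omega_j}\bigr)\ge0.
\]
Taking logarithms in equation~\eqref{eq:product}, we arrive at the exact
formula
\begin{equation}\label{eq:exact}
\begin{split}
\Phi(R_{a,b})=f(a+b)&+\tfrac54\log2+\tfrac12\log\frac{a+b}a-b\eps_a\\
&-\eta(a,b)-\tfrac12\log\bigl(1-e^{-4a\beta}\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{lem:estimates}
Let $a,b\ge1$.
\begin{enumerate}
\item[\textup{(a)}] We have $\Phi(R_{a,b})<f(a+b)+1.07$.
\item[\textup{(b)}] If $|a-b|\le1$, then $\Phi(R_{a,b})>f(a+b)+0.58$.
\item[\textup{(c)}] If $a\le b$ and $b\ge3$, then
$\Phi(R_{a,b})<\Phi(R_{a,b-1})-\beta+0.05$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:eta}
\eta(a,b)<0.05\qquad\text{if $a\le b+1$ and $b\ge2$.}
\end{equation}
The concavity of $\arsinh$ gives $\omega(\theta)\ge2\beta\sin(\theta/2)$. Now
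$\sin\frac{\pi j}{2a}\ge\frac j{b+1}$, so that $2b\omega_j\ge8\beta j/3$ and
$e^{-2b\omega_j}<10^{-j}$. For $j=1$ we use instead
$\sin\frac\pi{2a}\ge\sin\frac{\pi}{2b+2}\ge\frac3{2b+2}$, which gives
$e^{-2b\omega_1}\le e^{-4\beta}<0.03$. The numbers $e^{-2b\omega_j}$ therefore
have sum less than $0.042$, and each is less than $0.03$. Since
$-\log(1-x)\le x/(1-x)$, inequality~\eqref{eq:eta} follows.

(a) Put $t=(a+b)/a$. Lemma~\ref{lem:eps} gives $b\eps_a\ge0.185(t-1)$. The
function $\frac12\log t-0.185(t-1)$ is largest at $t=1/0.37$, where it is less
than $0.183$. We also have $\frac54\log2<0.867$ and
$-\frac12\log(1-e^{-4a\beta})<0.015$. Now apply equation~\eqref{eq:exact}.

(b) By symmetry we may assume that $a\le b\le a+1$, so that $2\le t\le3$. By
Lemma~\ref{lem:eps},
\[
\tfrac12\log t-b\eps_a\ge\tfrac12\log t-\tfrac\pi8(t-1)
\ge\tfrac12\log3-\tfrac\pi4>-0.2361.
\]
Moreover, $\frac54\log2>0.8664$. We have $\eta(a,b)=0$ if $a=1$, and
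$\eta(a,b)<0.05$ by inequality~\eqref{eq:eta} otherwise. The last term of
equation~\eqref{eq:exact} is positive, so the claim follows.

(c) Equation~\eqref{eq:exact} gives
\[
\Phi(R_{a,b})-\Phi(R_{a,b-1})=-\beta-\eps_a-\eta(a,b)+\eta(a,b-1),
\]
and inequality~\eqref{eq:eta} applies to the pair $(a,b-1)$.
\end{proof}

\section{Patches attached to grid graphs}\label{sec:patches}

We enlarge a grid graph by three kinds of patches. The last two are drawn in
Figure~\ref{fig:patches}.

\begin{definition}\label{def:moves}
Let $G$ be a grid graph. An \emph{edge patch} adds one missing lattice edge
between two vertices of~$G$.

Now let $m\ge1$, and suppose that the segment $X=[1,m]\times\{0\}$ is disjoint
from~$V(G)$, while $V(G)$ contains $[1,m]\times\{-1\}$ and the point
$(m+1,0)$. Let $F^*$ consist of the $2m$ edges that join each point of~$X$ to
its lower neighbor and to its right neighbor.
\begin{enumerate}
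\item[(i)] If $G$ has no vertex $(x,y)$ with $x\le0$, and no vertex in
$[1,m]\times[0,\infty)$, then $X$ and~$F^*$ form a \emph{corner patch} of
length~$m$.
\item[(ii)] If $(0,0)\in V(G)$, then $X$, $F^*$, and the edge from $(0,0)$ to
$(1,0)$ form a \emph{bay patch} of length~$m$.
\end{enumerate}
We use the same names for the images of these configurations under
translations, rotations, and reflections of the lattice.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.65,
  old/.style={circle,draw,fill=black!75,inner sep=1.5pt},
  new/.style={circle,draw,fill=white,inner sep=1.7pt}]
\draw (1,-2)--(5,-2) (1,-1)--(5,-1) (4,-1)--(4,2) (5,-1)--(5,2);
\foreach \x in {1,...,5} \draw (\x,-2)--(\x,-1);
\foreach \y in {0,1,2} \draw (4,\y)--(5,\y);
\draw[densely dashed] (1,0)--(4,0);
\foreach \x in {1,2,3} \draw[densely dashed] (\x,0)--(\x,-1);
\foreach \x in {1,...,5} \foreach \y in {-2,-1} \node[old] at (\x,\y) {};
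\foreach \x in {4,5} \foreach \y in {0,1,2} \node[old] at (\x,\y) {};
\foreach \x in {1,2,3} \node[new] at (\x,0) {};
\begin{scope}[shift={(9,0)}]
\draw (0,-2)--(4,-2) (0,-1)--(4,-1) (0,-1)--(0,2)--(3,2) (4,-1)--(4,0);
\foreach \x in {0,...,4} \draw (\x,-2)--(\x,-1);
\draw[densely dashed] (0,0)--(4,0);
\foreach \x in {1,2,3} \draw[densely dashed] (\x,0)--(\x,-1);
\foreach \x in {0,...,4} \foreach \y in {-2,-1} \node[old] at (\x,\y) {};
\foreach \x/\y in {0/0,0/1,0/2,1/2,2/2,3/2,4/0} \node[old] at (\x,\y) {};
\foreach \x in {1,2,3} \node[new] at (\x,0) {};
\end{scope}
\end{tikzpicture}
\caption{A corner patch (left) and a bay patch (right), both of length~$3$.
New vertices are white and new edges are dashed. The graph may overhang a bay
patch, but not a corner patch.}
\label{fig:patches}
\end{figure}

By equation~\eqref{eq:p}, a corner patch leaves the semiperimeter unchanged,
whereas an edge patch or a bay patch lowers it by~$1$. For corner patches we
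can therefore afford no loss at all.

\begin{lemma}\label{lem:corner}
The gain of a corner patch of length~$m$ is at least~$\gamma^m$.
\end{lemma}

\begin{proof}
Place the patch as in Definition~\ref{def:moves}, and let $\rho$ be its gain.
Choose integers $a>m$ and $L\ge1$ with $V(G)\subseteq[1,a]\times[-L,L]$. For
$K\ge1$ and $0\le k\le K$, let $H_k$ be the grid graph induced on the Ferrers
diagram
\[
\bigl([1,a]\times[-L,K+L]\bigr)\setminus\bigl([1,m]\times[k,\infty)\bigr).
\]
These graphs form a chain, and their cycle spaces form a flag. For $0\le k<K$,
the translate of~$G$ by the vector $(0,k)$ is a subgraph of~$H_k$, and the
translated patch turns $H_k$ into~$H_{k+1}$. Lemma~\ref{lem:host} thus gives
$\rho\ge\tau(H_{k+1})/\tau(H_k)$. Multiplying over~$k$, we obtain
\begin{equation}\label{eq:telescope}
\rho^K\ge\frac{\tau(H_K)}{\tau(H_0)}.
\end{equation}

The graph $H_K$ contains a copy of~$R_{a,K}$, so $\tau(H_K)\ge\tau(R_{a,K})$.
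The graph~$H_0$ arises from the rectangle $[m+1,a]\times[-L,K+L]$ by a patch
with vertex set $[1,m]\times[-L,-1]$. By Lemma~\ref{lem:host}, the gain of
this patch is at most its gain~$A$ on the rectangle $[m+1,a]\times[-L,L]$, and
$A$ does not depend on~$K$. Hence inequality~\eqref{eq:telescope} yields
\[
\rho^K\ge\frac{\tau(R_{a,K})}{A\,\tau(R_{a-m,\,K+2L+1})}.
\]
We take $K$th roots and let $K\to\infty$. Equations \eqref{eq:rate}
and~\eqref{eq:W} give
\[
\log\rho\ge W_a-W_{a-m}=\alpha m-\eps_a+\eps_{a-m}.
\]
This holds for all large~$a$, and $\eps_a\to0$ by Lemma~\ref{lem:eps}.
Therefore $\log\rho\ge\alpha m$.
\end{proof}

For instance, the patch in Example~\ref{ex:running} is a corner patch of
length~$1$, and its gain $\frac{24}7=3.428\ldots$ exceeds~$\gamma$.

\begin{lemma}\label{lem:bay}
The gain of an edge patch is greater than~$\sqrt2$, and the gain of a bay
patch of length~$m$ is greater than $\sqrt2\,\gamma^m$.
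\end{lemma}

\begin{proof}
Consider first an edge patch that joins $u$ and~$v$. Each of these vertices
has degree at most~$3$ in~$G$. If we map all other vertices of~$G$ to a single
vertex~$o$, we obtain a host that consists of a triple edge~$uo$, a triple
edge~$vo$, and loops at~$o$. The host has $9$ spanning trees, and it has $15$
after the edge~$uv$ is added. By Lemma~\ref{lem:host}, the gain is at
least~$\frac53$.

Now consider a bay patch~$F$, placed as in Definition~\ref{def:moves}. Let
$U_K$ be the graph formed by the rectangle $[1,m]\times[-K,-1]$ and one more
vertex~$o$, where every lattice edge that leaves the rectangle to the left, to
the right, or downward is made to end at~$o$. Deleting the row and column
of~$o$ from the Laplacian matrix of~$U_K$ leaves
$D\otimes\mathrm{Id}+\mathrm{Id}\otimes D'$. Here $D$ and~$D'$ are tridiagonal
matrices of orders $m$ and~$K$, with off-diagonal entries~$-1$ and with
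diagonals $(2,\dots,2)$ and $(1,2,\dots,2)$.

The eigenvalues of~$D$ are $2\cosh x_j-2$, where $x_j=\omega(\pi j/(m+1))$ and
$1\le j\le m$. The determinants $d_K=\det(\lambda\,\mathrm{Id}+D')$ satisfy
$d_0=1$, $d_1=\lambda+1$, and $d_{K+1}=(\lambda+2)d_K-d_{K-1}$. Solving this
recurrence, we find that
\begin{equation}\label{eq:wired}
\tau(U_K)=\prod_{j=1}^m\frac{\cosh\bigl((K+\frac12)x_j\bigr)}{\cosh(x_j/2)},
\qquad\text{and so}\qquad
\lim_{K\to\infty}\frac{\tau(U_{K+1})}{\tau(U_K)}=e^{W_{m+1}}.
\end{equation}

Let $H$ be obtained from~$U_K$ by adding the vertices $u=(0,0)$ and
$v=(m+1,0)$, joining each of them to~$o$ by a triple edge, and adding
sufficiently many loops at~$o$. Then $\tau(H)=9\,\tau(U_K)$. Map $u$, $v$, and
the vertices of~$G$ in the rectangle to themselves, and map all other vertices
of~$G$ to~$o$. Since $X$ is disjoint from~$V(G)$, no edge of~$G$ leaves the
rectangle upward, and $u$ and~$v$ have degree at most~$3$. Thus $H$ is a host
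of~$G$.

The graph $H+F$ is a copy of~$U_{K+1}$, apart from loops, in which each of the
two edges $e_1,e_2$ that join the top row to~$o$ has been replaced by an edge
in series with a triple edge. A spanning tree of~$U_{K+1}$ extends across the
$i$th replacement in $3$ ways if it contains~$e_i$, and in $4$ ways otherwise.
It follows that
\[
\tau(H+F)\ge9\,\tau(U_{K+1})+3\,\tau(U_{K+1}-e_1)+3\,\tau(U_{K+1}-e_2).
\]
Each edge~$e_i$ lies in a triangle~$z$ of~$U_{K+1}$. By
Proposition~\ref{prop:schur}, we have
$\tau(U_{K+1})/\tau(U_{K+1}-e_i)\le z^\top z=3$. Hence
$\tau(H+F)\ge11\,\tau(U_{K+1})$. Lemma~\ref{lem:host} and
equation~\eqref{eq:wired} now give
\[
\log\rho(G,F)\ge\log\tfrac{11}9+W_{m+1}>0.2+W_{m+1}.
\]

Finally, we have $W_{m+1}>\alpha m+0.15$. For $m=1$ this holds because
$W_2=\log(2+\sqrt3)=1.3169\ldots$. For $m\ge2$, Lemma~\ref{lem:eps} gives
$W_{m+1}-\alpha m\ge\alpha-\beta-\pi/24>0.153$. Since
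$0.35>\frac12\log2=0.3465\ldots$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:exists}
If a grid graph~$G$ is different from its bounding rectangle~$R$, then $G$ has
an edge patch, a bay patch, or a corner patch that is contained in~$R$.
\end{lemma}

\begin{proof}
If $G$ is not an induced subgraph of~$\ZZ^2$, it has an edge patch. We may
therefore assume that $G$ is induced.

Suppose first that some row or column meets $V(G)$ in a set that is not an
interval. After applying a symmetry, we have two vertices $(0,0)$ and
$(k+1,0)$ of~$G$, with $k\ge1$, such that no lattice point between them
belongs to~$G$. The segment between these vertices and a path joining them
in~$G$ form a simple closed curve. After a reflection, the interior of the
curve lies on the lower side of the segment.

Let $Y$ be the set of points that can be reached from $(1,0)$ by lattice paths
that avoid~$V(G)$ and stay in the half-plane $y\le0$. Such a path meets the
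curve only along the open segment, and it can leave the segment only downward,
into the interior. Hence $Y$ is finite. Let $X$ be a maximal interval of~$Y$ in
the lowest row that meets~$Y$. The points immediately to the left of~$X$, to
the right of~$X$, and below~$X$ lie in the half-plane and are adjacent to~$Y$,
but are not in~$Y$. They are therefore vertices of~$G$. Thus $X$ carries a bay
patch, which lies in~$R$ because $X$ lies between two vertices of~$G$.

Suppose next that every row and column meets $V(G)$ in an interval. If $G$
contained all four corners of $R=R_{a,b}$, it would equal~$R$. So we may assume
that $(1,b)\notin V(G)$. Let $(1,y)$ be the highest vertex of~$G$ in the first
column; then $y<b$. Let $(m+1,y+1)$ be the leftmost vertex of~$G$ in row $y+1$;
then $m\ge1$. Since $G$ is connected, it has an edge between the rows $y$
and~$y+1$, and hence it contains $[1,m+1]\times\{y\}$. For $1\le x\le m$, the
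graph contains $(x,y)$ but not $(x,y+1)$, so it contains no higher point of
column~$x$. Therefore $[1,m]\times\{y+1\}$ carries a corner patch.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:rectangle}]
By Lemmas \ref{lem:corner} and~\ref{lem:bay}, the quantity
\[
\Phi(G)+\tfrac12\,p(G)\log2
\]
does not decrease when an edge patch, a bay patch, or a corner patch is added
to~$G$. Each patch adds at least one edge, so Lemma~\ref{lem:exists} leads
from~$G$ to its bounding rectangle in finitely many steps. Since
$p(R_{a,b})=a+b$, we conclude that
\begin{equation}\label{eq:log-form}
\Phi(G)\le\Phi(R_{a,b})-\tfrac12\bigl(p(G)-a-b\bigr)\log2.
\end{equation}
This is the logarithm of inequality~\eqref{eq:rectangle}.
\end{proof}

To apply this bound we need good competitors with a prescribed number of
vertices.

\begin{lemma}\label{lem:competitor}
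If $a,b\ge1$ and $ab<N\le a(b+1)$, then there is a grid graph~$G'$ with $N$
vertices such that $\Phi(G')\ge\Phi(R_{a,b})-\alpha$.
\end{lemma}

\begin{proof}
Add to~$R_{a,b}$ the points $(1,b+1),\dots,(N-ab,b+1)$ in this order, each with
all edges to the vertices already present. The first point is a leaf, so it
lowers~$\Phi$ by exactly~$\alpha$. Each later point is joined to its left and
lower neighbors, with no vertex in a higher row and no vertex to its right in
its own row. It is therefore a rotated corner patch of length~$1$, and by
Lemma~\ref{lem:corner} it does not lower~$\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $N=1$ is covered by Lemma~\ref{lem:estimates}(a) and~(b), so let
$N\ge2$ and hence $s\ge3$. The graph~$G$ maximizes~$\Phi$ among grid graphs with
$N$ vertices, and it is induced by Lemma~\ref{lem:bay}. Let $R_{a,b}$ be its
bounding rectangle, where we may assume that $a\le b$. By the definition
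of~$s$, we have
\begin{equation}\label{eq:range}
(s-1)^2/4<N\le\lfloor s^2/4\rfloor.
\end{equation}

\smallskip\noindent\emph{The value of the maximum.}
Put $a'=\lfloor s/2\rfloor$ and $b'=\lceil s/2\rceil-1$. Then $a'+b'=s-1$ and
$|a'-b'|\le1$, and inequality~\eqref{eq:range} gives $a'b'<N\le a'(b'+1)$. By
Lemma~\ref{lem:competitor} and Lemma~\ref{lem:estimates}(b),
\begin{equation}\label{eq:lower}
\Phi(G)>f(s-1)+0.58-\alpha>f(s)+0.58-(\alpha-\beta)>f(s)+0.295.
\end{equation}
On the other hand, inequalities \eqref{eq:iso} and~\eqref{eq:log-form} and
Lemma~\ref{lem:estimates}(a) give
\begin{equation}\label{eq:upper}
\Phi(G)<f(a+b)+1.07\le f(s)+1.07-\beta(a+b-s).
\end{equation}
Since $a+b\ge s$, $e^{0.295}>\frac43$, and $e^{1.07}<3$, this proves
inequality~\eqref{eq:two-sided}.

\smallskip\noindent\emph{The bounding rectangle.}
As $1.07-\beta<0.19$, inequalities \eqref{eq:lower} and~\eqref{eq:upper} force
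$a+b=s$. If $N=n^2$, then $a+b=2n$ and $ab\ge n^2$, so $a=b=n$ and
$G=R_{n,n}$. This proves the conjecture of Procaccia and Tucker-Foltz. If
$N=n(n+1)$, then $a+b=2n+1$, and the same reasoning gives $G=R_{n,n+1}$.

\smallskip\noindent\emph{The semiperimeter.}
Suppose that $p(G)>s=a+b$. Since $G$ is induced, some row or column then meets
$V(G)$ in a set that is not an interval, and so $b\ge3$. By
inequality~\eqref{eq:range} we have $a(b-1)\le(s-1)^2/4<N\le ab$.
Lemma~\ref{lem:competitor} and Lemma~\ref{lem:estimates}(c) provide a grid
graph~$G'$ with $N$ vertices such that
\[
\Phi(G')\ge\Phi(R_{a,b-1})-\alpha
>\Phi(R_{a,b})-(\alpha-\beta)-0.05>\Phi(R_{a,b})-0.335.
\]
However, inequality~\eqref{eq:log-form} gives
$\Phi(G)\le\Phi(R_{a,b})-\frac12\log2<\Phi(R_{a,b})-0.346$. This contradicts
the maximality of~$G$. Hence $p(G)=s$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $G$ be the square $R_{n,n}$, where $n\ge2$, with one leaf attached above it.
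This graph has semiperimeter $2n+1$ and misses $n-1$ vertices of its bounding
rectangle. Lemma~\ref{lem:estimates}(c) gives
$\tau(G)>\gamma^{-n}\,\tau(R_{n,n+1})$. Letting $n\to\infty$, we see that
Theorem~\ref{thm:rectangle} fails if $\gamma$ is replaced by any larger
constant.
\end{remark}

\section{Further remarks}\label{sec:further}

\subsection{Other optimal rectangles}
A graph that is not a rectangle always loses a fixed factor beyond the cost of
its missing vertices. Let
\[
\vartheta=\Bigl(2-\frac{16}{3\pi}\Bigr)\gamma=0.9705\ldots.
\]

\begin{proposition}\label{prop:gap}
If a grid graph~$G$ is different from its bounding rectangle~$R$, then
$\Phi(G)\le\Phi(R)+\log\vartheta$. The constant~$\vartheta$ is best possible.
\end{proposition}

\begin{proof}
Write $R=R_{a,b}$. If $p(G)>a+b$, the claim follows from
inequality~\eqref{eq:log-form}, since $2^{-1/2}<\vartheta$. Otherwise only
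corner patches occur on the way from~$G$ to~$R$. Up to symmetry, the last one
adds an initial segment of the top row of~$R$. If we add its vertices one at a
time from right to left, then each step is a reflected corner patch of
length~$1$. So we may assume that the last patch adds a single corner~$v$
of~$R$. It suffices to show that $\tau(R-v)/\tau(R)\le2-16/(3\pi)$.

By Lemma~\ref{lem:host}, this ratio is at most the corresponding ratio~$r_n$
for~$R_{n,n}$, whenever $n\ge\max(a,b)$. The unit squares of~$R_{n,n}$ form a
basis of its cycle lattice. Their Gram matrix~$\Delta$ is $4\,\mathrm{Id}$
minus the adjacency matrix of $R_{n-1,n-1}$. Deleting~$v$ removes one square
from this basis, so Theorem~\ref{thm:gram} and Cramer's rule show that $r_n$ is
the diagonal entry of~$\Delta^{-1}$ at a corner square. Expanding in the sine
eigenvectors of~$\Delta$ gives a Riemann sum, with limit
\[
\lim_{n\to\infty}r_n
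=\frac4{\pi^2}\int_0^\pi\!\!\int_0^\pi
\frac{\sin^2\theta\,\sin^2\varphi}{4-2\cos\theta-2\cos\varphi}\,
d\varphi\,d\theta
=\frac2\pi\int_0^\pi e^{-\omega(\theta)}\sin^2\theta\,d\theta.
\]
With $x=\sin(\theta/2)$ we have
$e^{-\omega(\theta)}=2-\cos\theta-2x\sqrt{1+x^2}$. The limit therefore equals
\[
2-\frac{32}\pi\int_0^1x^3\sqrt{1-x^4}\,dx=2-\frac{16}{3\pi}.
\]
The graphs $R_{n,n}-v$ show that the constant is best possible.
\end{proof}

\begin{corollary}\label{cor:rectangles}
For all sufficiently large~$N$, if $N=ab$ with $a+b=\lceil2\sqrt N\,\rceil$,
then $R_{a,b}$ is, up to symmetry, the only grid graph with $N$ vertices that
maximizes~$\tau$.
\end{corollary}

\begin{proof}
Put $s=\lceil2\sqrt N\,\rceil$, and consider all pairs $(c,d)$ with $c+d=s$ and
$cd\ge N$. These include $(a,b)$ and, by Theorem~\ref{thm:main}, the side
lengths of the bounding rectangle of any maximizer.
Inequality~\eqref{eq:range} gives $(c-d)^2<2s$, so $d/c\to1$ as $N\to\infty$.

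Lemma~\ref{lem:eps} now gives $d\eps_c\to\pi/12$. Since $\omega'(0)=1$, we also
have $\eta(c,d)\to-\sum_{j\ge1}\log(1-e^{-2\pi j})$, by dominated convergence.
Equation~\eqref{eq:exact} shows that $\Phi(R_{c,d})-\Phi(R_{a,b})\to0$
uniformly over these pairs. By Proposition~\ref{prop:gap}, a maximizer must
therefore be a rectangle when $N$ is large. Its sides are determined by their
sum~$s$ and their product~$N$.
\end{proof}

Some condition on~$N$ is needed: the rectangle $R_{2,4}$ and the graph~$G_0$ of
Example~\ref{ex:running} both have $8$ vertices and $56$ spanning trees.

\subsection{Partitions into districts}
A \emph{plan} is a partition of the vertices of $R_{kn,\ell n}$ into $k\ell$
sets of size~$n^2$ that induce connected subgraphs $G_1,\dots,G_{k\ell}$. The
spanning tree distribution, studied in~\cite{PTF}, gives a plan probability
proportional to $\prod_i\tau(G_i)$. An edge is \emph{cut} by the plan if its
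ends lie in different parts.

\begin{corollary}\label{cor:plans}
The partition into $n\times n$ squares is the unique most likely plan. A plan
that cuts $t$ more edges than this partition is less likely by a factor of at
least~$2^{t/2}$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}, because the rectangle
has only one tiling by $n\times n$ squares. For the second, note that
$t=\sum_i(p(G_i)-2n)$. It is therefore enough to show that every grid graph~$G$
with $n^2$ vertices satisfies
\[
\tau(G)\le2^{-(p(G)-2n)/2}\,\tau(R_{n,n}).
\]
Let $R_{a,b}$ be the bounding rectangle of~$G$, and put $j=a+b-2n$. If $j=0$,
then $a=b=n$, and the claim is Theorem~\ref{thm:rectangle}. If $j\ge1$, then
Lemma~\ref{lem:estimates}(a) and~(b) give
\[
\Phi(R_{a,b})-\Phi(R_{n,n})<0.49-\beta j<-\tfrac j2\log2,
\]
and we combine this with inequality~\eqref{eq:log-form}.
\end{proof}

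\subsection{Higher dimensions}
Lemma~\ref{lem:host} holds for all graphs, but Lemma~\ref{lem:exists} relies on
planarity. We do not know whether the cube maximizes~$\tau$ among subgraphs
of~$\ZZ^d$ with $n^d$ vertices when $d\ge3$.

\section*{Statement on AI use}
This paper was written by Claude, an AI model. Its arguments and decimal
estimates have not been checked by computer or formally verified.

\end{document}
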